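\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\Ln}{\mathcal{L}^n}
\newcommand{\Lr}{L^1(\Omega){\times}L^1(\Omega)}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\supp}{supp}

\title[A short proof of the approximation of cohesive fracture]{A short proof of the phase field approximation of cohesive fracture models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Conti, Focardi and Iurlano by which a family of scalar damage models $\Gamma$-converges to a cohesive fracture energy on $GBV$. For the lower bound, one pointwise inequality yields the volume, Cantor and jump terms together. For the upper bound, we subtract finitely many model cracks from the displacement, mollify the remainder, and write down a recovery sequence. The argument is the same in every dimension, uses only textbook facts on $BV$ functions, and does not need the damage function to be monotone.
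\end{abstract}

\maketitle

\section{Introduction}

In the cohesive theories of fracture that go back to Dugdale and Barenblatt \cite{Dug,Bar}, the energy of a crack depends on its opening. For a scalar displacement $u$ on $\Omega\subset\R^n$ this leads to functionals of the form
\begin{equation}\label{e:Phi}
\Phi(u):=\int_\Omega h(|\nabla u|)\,dx+\int_{J_u}g(|[u]|)\,d\Hn+\ell\,|D^cu|(\Omega),
\end{equation}
where $\ell$ is the slope both of $h$ at infinity and of $g$ at the origin.

Brittle fracture, in which $g$ is constant, is approximated by the elliptic functionals of Ambrosio and Tortorelli \cite{AT}. Conti, Focardi and Iurlano \cite{CFI16} found an approximation of \eqref{e:Phi} of the same kind. Their result has been extended to vector-valued displacements \cite{CFI24} and to wider classes of damage models, in one dimension \cite{ACF} and in several \cite{Col}. Other approximations of cohesive energies are studied in \cite{DMOT,ABS}.

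The model of \cite{CFI16} is built from a function $f$ such that
\begin{equation}\label{e:f}
f\in C^0([0,1),[0,+\infty)),\qquad \lim_{s\to1}(1-s)f(s)=\ell\in(0,+\infty).
\end{equation}
Put $f_\eps:=1\wedge\eps^{1/2}f$ on $[0,1)$ and $f_\eps(1):=1$. Call $(u,v)$ \emph{admissible} if $u,v\in H^1(\Omega)$ and $0\le v\le1$ a.e. For such pairs let
\[
F_\eps(u,v):=\int_\Omega e_\eps(u,v)\,dx,\qquad
e_\eps(u,v):=f_\eps^2(v)|\nabla u|^2+\frac{(1-v)^2}{4\eps}+\eps|\nabla v|^2,
\]
and let $F_\eps:=+\infty$ on all other pairs.

\begin{theorem}[Conti, Focardi, Iurlano]\label{t:main}
Let $\Omega\subset\R^n$ be a bounded open set with Lipschitz boundary, and assume \eqref{e:f}. As $\eps\to0$, the $\Gamma$-limit of $F_\eps$ in $\Lr$ exists and equals
\[
F(u,v):=\begin{cases}\Phi(u)&\text{if $v=1$ a.e.\ and $u\in GBV(\Omega)$},\\ +\infty&\text{otherwise}.\end{cases}
\]
The densities in \eqref{e:Phi} are $h(s):=s^2$ for $s\le\ell/2$, $h(s):=\ell s-\ell^2/4$ for $s\ge\ell/2$, and
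\begin{equation}\label{e:g}
g(s):=\inf\int_0^1(1-\beta)\sqrt{f^2(\beta)|\alpha'|^2+|\beta'|^2}\,dt .
\end{equation}
The infimum is over $\alpha,\beta\in H^1((0,1))$ with $0\le\beta\le1$, $\alpha(0)=0$, $\alpha(1)=s$, $\beta(0)=\beta(1)=1$, and the integrand is read as $\ell|\alpha'|$ where $\beta=1$.
\end{theorem}

This is \cite[Theorem~1.1]{CFI16}. There $f$ is also assumed to be nondecreasing and to vanish exactly at $0$; we need neither condition.

In \cite{CFI16} the lower bound is proved in one dimension by a discretization argument and then extended by slicing. The upper bound combines $\overline\Gamma$-compactness, a gluing estimate, the Ambrosio--Tortorelli theorem, the integral representation theorem of \cite{BFLM} and the relaxation theorem of \cite{BBB}. The vectorial proof in \cite{CFI24}, whose methods \cite{Col} develops further, obtains the lower bound by blow-up, with separate arguments for the diffuse and surface parts, and the upper bound from the representation theorem of \cite{BFM}. Our proof uses none of these tools. It does rely on $u$ being scalar, so it does not replace the vectorial arguments.

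For the lower bound we view \eqref{e:g} as a distance in the strip $\R\times[0,1]$. Since $g(s)/s$ is nonincreasing, a suitable multiple of the truncation $T_{p,q}(s):=p\vee(s\wedge q)$ is $1$-Lipschitz for this distance. It follows that any weak$^*$ limit $\mu$ of the energy densities satisfies
\begin{equation}\label{e:key}
t\,\frac{g(q-p)}{q-p}\,|DT_{p,q}(u)|\le\mu+\frac{t^2\ell^2}{4}\,\Ln
\qquad\text{for all $p<q$ and $t\in[0,1]$}.
\end{equation}
Short intervals $(p,q)$ give the volume and Cantor terms, and $(p,q)=(u^-,u^+)$ gives the jump term.

For the upper bound we write $u=r+w$, where $w$ is a finite sum of disjoint cracks along Lipschitz graphs and $r$ has a small jump part. We keep $w$ fixed and approximate only $r$. Mollifying $r$ costs at most $\ell|D^sr|(\Omega)$, which accounts for the Cantor term. For Lipschitz $r$ the construction is explicit.

The ingredients have well-known precedents. Composition with a geodesic distance is the standard device for lower bounds in phase transitions \cite{Mod,FT,Bal}, and testing with a family of Lipschitz functions underlies Ambrosio's theory of metric space valued $BV$ maps \cite{Amb}. That theory is applied to a related phase field model, in order to handle a quotient target space, in \cite{CCGM}. Isolating compact pieces of the jump set is common in density theorems for $SBV$ \cite{BC,DFP}, and fine staircases are classical in relaxation, see \cite{BBB}. Diffuse damage of size $\eps^{1/2}$ appears in the upper bound of \cite{CFI24}. Proposition~\ref{p:g}(ii) and Proposition~\ref{p:profile} are essentially in \cite[Section~4]{CFI16}, and we reprove them by the same ideas. What we add is inequality \eqref{e:key} and the reduction of the upper bound to Lemma~\ref{l:upper}.

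The paper is organized as follows. Section~\ref{s:prel} lists the standard facts that we quote, and Section~\ref{s:g} contains what we need about $g$. Theorem~\ref{t:main} is the combination of Proposition~\ref{p:lower} in Section~\ref{s:lower} and Proposition~\ref{p:upper} in Section~\ref{s:upper}. In Section~\ref{s:further} we observe that compactness comes with the same proof.

\section{Notation and preliminaries}\label{s:prel}

\subsection{\texorpdfstring{$\Gamma$}{Gamma}-convergence}
We fix an arbitrary sequence $\eps_k\to0$ and write $F'$ and $F''$ for the $\Gamma$-liminf and the $\Gamma$-limsup of $F_{\eps_k}$ in $\Lr$. Both are lower semicontinuous \cite[Proposition~6.8]{DM}. We have to show that $F\le F'$ and $F''\le F$.

\subsection{Functional setting}
Our notation is that of \cite{AFP}, which also contains the following four facts.

\smallskip\noindent\emph{Structure and truncation} \cite[Section~3.9 and Theorem~3.99]{AFP}. For $u\in BV(\Omega)$ we orient the normal $\nu_u$ so that $[u]=u^+-u^->0$. Then $Du=\nabla u\,\Ln+D^su$ with $D^su=D^cu+[u]\nu_u\Hn\res J_u$. The $\sigma$-finite measures $\Ln$, $|D^cu|$ and $\Hn\res J_u$ are mutually singular, and the approximate limit $\tilde u$ exists almost everywhere for the first two. Moreover,
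\begin{equation}\label{e:chain}
|DT_{p,q}(u)|=\chi_{\{p<\tilde u<q\}}\big(|\nabla u|\Ln+|D^cu|\big)+\big(T_{p,q}(u^+)-T_{p,q}(u^-)\big)\Hn\res J_u .
\end{equation}

\smallskip\noindent\emph{Rectifiability} \cite[Section~2.9 and Theorem~3.78]{AFP}. For $\eta\in(0,1)$, an \emph{$\eta$-graph} is a set $\Sigma=\{\psi=0\}$, where in some orthonormal coordinates $\psi(x)=x_n-\gamma(x')$ and $\gamma:\R^{n-1}\to\R$ is $\eta$-Lipschitz. (If $n=1$, it is a point.) We orient it by the normal $\nu_\Sigma$ pointing into $\{\psi>0\}$, so that $D\chi_{\{\psi>0\}}=\nu_\Sigma\Hn\res\Sigma$. Given $u\in BV(\Omega)$ and $\eta$, there are countably many $\eta$-graphs such that $\Hn$-a.e.\ $x\in J_u$ lies on one of them, with $\nu_\Sigma(x)=\nu_u(x)$. Here the same set may be listed with both orientations.

\smallskip\noindent\emph{Extension} \cite[Proposition~3.21]{AFP}. Since $\partial\Omega$ is Lipschitz, each $r\in BV(\Omega)$ extends to a compactly supported $r\in BV(\R^n)$ with $|Dr|(\partial\Omega)=0$.

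\smallskip\noindent\emph{The space $GBV$} \cite[Section~4.5]{AFP}. We have $u\in GBV(\Omega)$ if $u^M:=T_{-M,M}(u)\in BV_{\rm loc}(\Omega)$ for all $M>0$. The quantities $|\nabla u|$, $|[u]|$ and $|D^cu|$ are the increasing limits of those of $u^M$. Since $h$ and $g$ are continuous and nondecreasing (Proposition~\ref{p:g}), monotone convergence gives, with $g(+\infty):=\sup g$,
\begin{equation}\label{e:GBV}
\Phi(u)=\sup_M\Phi(u^M).
\end{equation}

\section{Properties of the surface energy density}\label{s:g}

By \eqref{e:f}, the function $\sigma(s):=(1-s)f(s)$ extends continuously to $[0,1]$ with $\sigma(1)=\ell$. The integral in \eqref{e:g} is the length
\[
L(\alpha,\beta):=\int\sqrt{\sigma^2(\beta)|\alpha'|^2+(1-\beta)^2|\beta'|^2}\,dt
\]
of the curve $(\alpha,\beta)$ in the strip $S:=\R\times[0,1]$. Let $d(X,Y)$ be the infimum of $L$ over $H^1$ curves in $S$ from $X$ to $Y$. Then $d$ is symmetric and satisfies the triangle inequality. Using segments, and translations and reflections of $\alpha$, we also see that
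\begin{equation}\label{e:d}
d(X,Y)\le c\,|X-Y|,\qquad d\big((s,1),(s',1)\big)=g(|s-s'|).
\end{equation}

\begin{proposition}\label{p:g}
The function $g$ is continuous, and
\begin{itemize}
\item[(i)] $g(s)$ is nondecreasing and $g(s)/s$ is nonincreasing;
\item[(ii)] $0<g(s)\le\ell s$ for $s>0$, and $g(s)/s\to\ell$ as $s\downarrow0$.
\end{itemize}
\end{proposition}

\begin{proof}
For $\lambda\ge1$ we have $L(\alpha,\beta)\le L(\lambda\alpha,\beta)\le\lambda L(\alpha,\beta)$. Hence $g(s)\le g(\lambda s)\le\lambda g(s)$, which is (i). The segment with $\beta\equiv1$ gives $g(s)\le\ell s$. Let $\delta\in(0,1)$. A competitor that reaches the level $\beta=1-\delta$ has length at least $\int(1-\beta)|\beta'|\,dt\ge\delta^2$. Any other has length at least $s\min_{[1-\delta,1]}\sigma$. Thus $g(s)\ge\delta^2\wedge s\min_{[1-\delta,1]}\sigma$, and (ii) follows by taking $\delta$ small. Continuity follows from (i) and (ii).
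\end{proof}

\begin{proposition}\label{p:profile}
Let $s,\eta>0$. There are $R>0$ and a piecewise $C^1$ curve $(\alpha,\beta):\R\to S$, equal to $(0,1)$ on $(-\infty,0]$ and to $(s,1)$ on $[R,+\infty)$, with the following properties. On $(0,R)$ we have $\beta<1$, the function
\[
H:=f^2(\beta)|\alpha'|^2+\frac{(1-\beta)^2}{4}+|\beta'|^2
\]
is bounded, and $\int_0^RH\,dy\le(1+\eta)g(s)$.
\end{proposition}

\begin{proof}
The length $L$ is continuous under $H^1$ convergence of curves in $S$, so smooth competitors suffice in \eqref{e:g}. Take an almost optimal one and multiply its second component by $1-\delta$, with $\delta>0$ small. We obtain a smooth curve $(\bar\alpha,\bar\beta)$ from $(0,1-\delta)$ to $(s,1-\delta)$ with $\bar\beta\le1-\delta$ and $L(\bar\alpha,\bar\beta)+4\delta\le(1+\eta)g(s)$. Set
\[
Q:=\sqrt{f^2(\bar\beta)|\bar\alpha'|^2+|\bar\beta'|^2},\qquad
y(t):=1+\int_0^t\frac{2(Q+\delta)}{1-\bar\beta},\qquad R:=y(1)+1,
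\]
and define $(\alpha,\beta):=(\bar\alpha,\bar\beta)\circ y^{-1}$ on $[1,R-1]$. Then
\[
\int_1^{R-1}H\,dy=\int_0^1\Big(\frac{Q^2}{y'}+\frac{(1-\bar\beta)^2}{4}\,y'\Big)dt
\le\int_0^1(1-\bar\beta)(Q+\delta)\,dt\le L(\bar\alpha,\bar\beta)+\delta .
\]
On $[0,1]$ and on $[R-1,R]$ take $\alpha$ constant and $\beta$ affine. This adds $2(\delta^2/12+\delta^2)\le3\delta$.
\end{proof}

\section{Proof of the lower bound}\label{s:lower}

Put $\ell_\eps:=\sup\{\sigma(s):f_\eps(s)=1\}$. Since $f$ is locally bounded on $[0,1)$, the sets $\{f_\eps=1\}$ shrink to $\{1\}$, and so $\ell_\eps\to\ell$. For $p<q$ put $\kappa_{p,q}:=g(q-p)/(q-p)>0$.

\begin{lemma}\label{l:pointwise}
For $p<q$ there is a Lipschitz function $G:S\to\R$ with $G(s,1)=\kappa_{p,q}T_{p,q}(s)$ such that, for all admissible $(u,v)$, all $\eps>0$ and all $t\in[0,1]$,
\begin{equation}\label{e:pointwise}
t\,|\nabla(G(u,v))|\le e_\eps(u,v)+\frac{t^2\ell_\eps^2}{4}\qquad\text{a.e.\ in }\Omega .
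\end{equation}
\end{lemma}

\begin{proof}
Let $T:=\kappa_{p,q}T_{p,q}$. Given $s,s'\in\R$, put $b:=|s-s'|\wedge(q-p)$. By Proposition~\ref{p:g}(i),
\[
|T(s)-T(s')|\le\kappa_{p,q}\,b\le g(b)\le g(|s-s'|).
\]
Therefore, by \eqref{e:d}, McShane's extension
\[
G(X):=\inf_{s\in\R}\big\{T(s)+d(X,(s,1))\big\}
\]
satisfies $G(s,1)=T(s)$ and $|G(X)-G(Y)|\le d(X,Y)\le c|X-Y|$. In particular $G(u,v)\in H^1(\Omega)$. Moreover,
\[
|\nabla(G(u,v))|\le N:=\sqrt{\sigma^2(v)|\nabla u|^2+(1-v)^2|\nabla v|^2}\qquad\text{a.e.}
\]
Indeed, fix a unit vector $\xi$. On almost every line parallel to $\xi$, the restriction of $(u,v)$ to any segment in $\Omega$ is an $H^1$ curve in $S$. The increment of $G$ along this curve is at most its length $L$, hence at most the integral of $N$ over the segment. So $|\partial_\xi(G(u,v))|\le N$ a.e., and we let $\xi$ range over a countable dense set.

It remains to estimate $N$. Where $f_\eps(v)<1$,
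\[
e_\eps(u,v)=\eps\big(f^2(v)|\nabla u|^2+|\nabla v|^2\big)+\frac{(1-v)^2}{4\eps}\ge N\ge tN .
\]
Where $f_\eps(v)=1$ we have $\sigma(v)\le\ell_\eps$, and so
\[
e_\eps(u,v)+\frac{t^2\ell_\eps^2}{4}\ge|\nabla u|^2+\frac{t^2\ell_\eps^2}{4}+(1-v)|\nabla v|
\ge t\ell_\eps|\nabla u|+(1-v)|\nabla v|\ge tN.\qedhere
\]
\end{proof}

\begin{proposition}[Lower bound]\label{p:lower}
We have $F\le F'$ on $\Lr$.
\end{proposition}

\begin{proof}
Let $(u_k,v_k)\to(u,v)$ in $\Lr$. Passing to a subsequence, we may assume that $F_{\eps_k}(u_k,v_k)$ is bounded and converges to its lower limit $E$. Then $v=1$ a.e. Truncating $u_k$ does not increase the energy. By \eqref{e:GBV}, it is therefore enough to show that if $u$ is bounded, then $u\in BV(\Omega)$ and $\Phi(u)\le E$.

Along a further subsequence, $e_{\eps_k}(u_k,v_k)\Ln$ converges weakly$^*$ in $\Omega$ to a measure $\mu$ with $\mu(\Omega)\le E$. For $G$ as in Lemma~\ref{l:pointwise} we have $G(u_k,v_k)\to\kappa_{p,q}T_{p,q}(u)$ in $L^1(\Omega)$. By \eqref{e:pointwise} and the lower semicontinuity of the variation (weighted by any nonnegative function in $C_c(\Omega)$), we get $T_{p,q}(u)\in BV(\Omega)$ and \eqref{e:key}. Taking $(p,q)$ large shows that $u\in BV(\Omega)$.

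Let $m_a$, $m_c$, $m_j$ be the densities of the absolutely continuous parts of $\mu$ with respect to $\Ln$, $|D^cu|$, $\Hn\res J_u$. Insert \eqref{e:chain} into \eqref{e:key} and compare densities. Almost everywhere for the respective measure, and simultaneously for all rational $p<q$ and $t\in[0,1]$, we find
\begin{align*}
m_a&\ge t\,\kappa_{p,q}|\nabla u|-t^2\ell^2/4&&\text{on }\{p<\tilde u<q\},\\
m_c&\ge\kappa_{p,q}&&\text{on }\{p<\tilde u<q\},\\
m_j&\ge\kappa_{p,q}\big(T_{p,q}(u^+)-T_{p,q}(u^-)\big)&&\text{on }J_u .
\end{align*}
In the first two lines let $p\uparrow\tilde u(x)$ and $q\downarrow\tilde u(x)$, so that $\kappa_{p,q}\to\ell$. In the third let $p\to u^-(x)$ and $q\to u^+(x)$. Since $h(s)=\max_{t\in[0,1]}(t\ell s-t^2\ell^2/4)$, we obtain
\[
m_a\ge h(|\nabla u|),\qquad m_c\ge\ell,\qquad m_j\ge g([u]).
\]
The three reference measures are mutually singular, hence $\Phi(u)\le\mu(\Omega)\le E$.
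\end{proof}

\section{Proof of the upper bound}\label{s:upper}

Fix $\eta\in(0,1)$. A \emph{crack system} consists of finitely many numbers $s_i>0$, $\eta$-graphs $\Sigma_i=\{\psi_i=0\}$, pairwise disjoint open sets $U_i\subset\Omega$, and functions $\varphi_i\in C_c^\infty(U_i;[0,1])$. We associate with it
\[
w:=\sum_is_i\varphi_i\chi_{\{\psi_i>0\}},\qquad
E_w:=(1+\eta)^2\sum_ig(s_i)\,\Hn(\Sigma_i\cap U_i).
\]
Note that $w\in BV(\Omega)$, that $\nabla w$ is bounded, and that
\begin{equation}\label{e:Dw}
D^sw=\sum_is_i\varphi_i\,\nu_{\Sigma_i}\Hn\res\Sigma_i .
\end{equation}

\begin{lemma}\label{l:upper}
For every crack system and every $u\in BV(\Omega)$,
\begin{equation}\label{e:upper}
F''(u,1)\le\int_\Omega h(|\nabla u|)\,dx+\ell\,|D^s(u-w)|(\Omega)+E_w .
\end{equation}
\end{lemma}

\begin{proof}
Put $r:=u-w$ and $A:=\Omega\setminus\bigcup_i\Sigma_i$, an open set of full measure. In the first two steps we assume that $r$ is Lipschitz. Then $u$ is locally Lipschitz in $A$ and $\nabla u$ is bounded.

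\smallskip\noindent\emph{Step 1: a recovery sequence.} We show that, with $W(s):=s^2\wedge\ell s$,
\begin{equation}\label{e:W}
F''(u,1)\le\int_\Omega W(|\nabla u|)\,dx+E_w .
\end{equation}
Let $\alpha_i,\beta_i,R_i,H_i$ be given by Proposition~\ref{p:profile} for $s_i$ and $\eta$. Choose $\zeta_i\in C_c^\infty(U_i;[0,1])$ equal to $1$ on $\supp\varphi_i$, and let $z\in C_c^\infty(A)$, $z\ge0$. Define the Lipschitz functions
\[
u_\eps:=r+\sum_i\varphi_i\,\alpha_i(\psi_i/\eps),\qquad
v_\eps:=1-\eps^{1/2}z-\sum_i\zeta_i\big(1-\beta_i(\psi_i/\eps)\big),
\]
and the disjoint layers $\Lambda_i:=\supp\zeta_i\cap\{0<\psi_i<\eps R_i\}$. Each point of $\Lambda_i$ lies above a point of $\Sigma_i$, at height less than $\eps R_i$. So, for small $\eps$, the layer $\Lambda_i$ lies above $\Sigma_i\cap U_i$ and does not meet $\supp z$. Hence $(u_\eps,v_\eps)$ is admissible for small $\eps$, and it tends to $(u,1)$ in $\Lr$.

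Outside the layers $u_\eps=u$ and $v_\eps=1-\eps^{1/2}z$, so that a.e.
\[
e_\eps(u_\eps,v_\eps)=\Big(1\wedge\frac{\sigma(1-\eps^{1/2}z)}{z}\Big)^2|\nabla u|^2+\frac{z^2}{4}+\eps^2|\nabla z|^2,
\]
where the bracket is $1$ if $z=0$. The right-hand side converges boundedly to $(1\wedge\ell/z)^2|\nabla u|^2+z^2/4$.

In $\Lambda_i$ we drop the index and evaluate $\alpha$, $\beta$, $H$ at $\psi/\eps$. We have $1-v_\eps\le1-\beta$, and $v_\eps=\beta$ wherever $\varphi\ne0$. Using both $f_\eps\le1$ and $f_\eps\le\eps^{1/2}f$ we get, with $c$ independent of $\eps$,
\[
f_\eps(v_\eps)|\nabla u_\eps|\le\eps^{-1/2}f(\beta)|\alpha'||\nabla\psi|+c,\qquad
\eps^{1/2}|\nabla v_\eps|\le\eps^{-1/2}|\beta'||\nabla\psi|+c .
\]
Since $|\nabla\psi|^2\le1+\eta$ and $H$ is bounded, $e_\eps(u_\eps,v_\eps)\le(1+\eta)\eps^{-1}H+c\,\eps^{-1/2}$. We integrate first in the variable $x_n$ of the graph. The projection of $\Sigma_i\cap U_i$ has measure at most $\Hn(\Sigma_i\cap U_i)$, so
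\[
\int_{\Lambda_i}e_\eps(u_\eps,v_\eps)\,dx\le\big((1+\eta)^2g(s_i)+c\,\eps^{1/2}\big)\Hn(\Sigma_i\cap U_i).
\]
Altogether,
\[
F''(u,1)\le\int_\Omega\Big(\Big(1\wedge\frac\ell z\Big)^2|\nabla u|^2+\frac{z^2}{4}\Big)dx+E_w .
\]
By dominated convergence this extends to all bounded measurable $z\ge0$. The choice $z:=(2\ell|\nabla u|)^{1/2}\chi_{\{|\nabla u|>\ell\}}$ gives \eqref{e:W}.

\smallskip\noindent\emph{Step 2: from $W$ to $h$.} Let $\theta\in C_c^\infty(A;[0,1])$ and $\lambda\in(0,1)$. Let $P$ be the $1$-periodic Lipschitz function with $P(y)=(y/\lambda)\wedge1-y$ on $[0,1]$, and let $P'$ be its right derivative. Thus $0\le P\le1$, $P'=1/\lambda-1$ on $[0,\lambda)$, and $P'=-1$ on $[\lambda,1)$. For $\delta>0$ and $\tau\in[0,1]$ set
\[
u_{\delta,\tau}:=u+\delta\,\theta\,P(u/\delta+\tau).
\]
Then $|u_{\delta,\tau}-u|\le\delta$, the function $u_{\delta,\tau}-w$ is Lipschitz, and a.e.
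\[
\nabla u_{\delta,\tau}=\big(1+\theta P'(u/\delta+\tau)\big)\nabla u+\delta P(u/\delta+\tau)\nabla\theta .
\]
For each $x$, the first term has modulus $(1-\theta)|\nabla u|$ for a fraction $1-\lambda$ of the values of $\tau$, and $(1-\theta+\theta/\lambda)|\nabla u|$ for the others. We use $W(s)\le s^2$ in the first case and $W(s)\le\ell s$ in the second. Since $W$ is $2\ell$-Lipschitz,
\[
\int_0^1\!\!\int_\Omega W(|\nabla u_{\delta,\tau}|)\,dx\,d\tau
\le\int_\Omega\Big((1-\theta)^2|\nabla u|^2+\ell(\theta+\lambda)|\nabla u|+2\ell\delta|\nabla\theta|\Big)dx .
\]
Choose $\tau=\tau(\delta)$ for which the inner integral does not exceed its mean, and apply \eqref{e:W} to $u_{\delta,\tau}$. Let $\delta\to0$, using the lower semicontinuity of $F''$, and then let $\lambda\to0$. This gives
\[
F''(u,1)\le\int_\Omega\big((1-\theta)^2|\nabla u|^2+\ell\theta|\nabla u|\big)dx+E_w .
\]
By dominated convergence this extends to all measurable $\theta:\Omega\to[0,1]$. If $(1-\theta)|\nabla u|=|\nabla u|\wedge\ell/2$, the integrand is $h(|\nabla u|)$. This proves \eqref{e:upper} for Lipschitz $r$.

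\smallskip\noindent\emph{Step 3: mollification.} For general $r\in BV(\Omega)$, extend $r$ to $\R^n$ with $|Dr|(\partial\Omega)=0$ and let $r_j:=r*\rho_j$, where $\rho_j$ are standard mollifiers. Then $r_j$ is Lipschitz, $r_j+w\to u$ in $L^1(\Omega)$, and $\nabla r_j=(\nabla r)*\rho_j+(D^sr)*\rho_j$. Hence
\[
\limsup_{j\to\infty}\int_\Omega|\nabla(r_j+w)-\nabla u|\,dx\le|D^sr|(\overline\Omega)=|D^sr|(\Omega).
\]
Apply Step~2 to $r_j+w$. Since $h$ is $\ell$-Lipschitz and $F''$ is lower semicontinuous, \eqref{e:upper} follows.
\end{proof}

\begin{proposition}[Upper bound]\label{p:upper}
We have $F''\le F$ on $\Lr$.
\end{proposition}

\begin{proof}
We must show that $F''(u,1)\le\Phi(u)$ for $u\in GBV(\Omega)\cap L^1(\Omega)$ with $\Phi(u)<+\infty$. We have $h(s)\ge\ell s-\ell^2/4$, and $g(s)\ge s\,g(2M)/(2M)$ for $s\le2M$. Thus $\Phi(u^M)\le\Phi(u)$ implies $u^M\in BV(\Omega)$. Since $u^M\to u$ in $L^1(\Omega)$ and $F''$ is lower semicontinuous, we may assume that $u\in BV(\Omega)$.

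Fix $\eta\in(0,1)$. Up to an $\Hn$-null set, $J_u$ is a countable disjoint union of Borel sets $B_i$ such that, for some $\eta$-graph $\Sigma_i$ and some $s_i>0$,
\[
B_i\subset\Sigma_i,\qquad\nu_u=\nu_{\Sigma_i}\quad\text{and}\quad s_i\le[u]\le(1+\eta)s_i\quad\text{on }B_i .
\]
Since $|Du|$ is a finite measure, there are finitely many compact sets $K_i\subset B_i$ whose union $K$ satisfies $|Du|(J_u\setminus K)\le\eta$. Choose pairwise disjoint open sets $U_i$ with $K_i\subset U_i\subset\Omega$, so small that
\[
\sum_is_i\,\Hn(\Sigma_i\cap U_i\setminus K_i)\le\eta ,
\]
and choose $\varphi_i\in C_c^\infty(U_i;[0,1])$ equal to $1$ on $K_i$. These data form a crack system. By \eqref{e:Dw},
\begin{align*}
|D^s(u-w)|(K)&=\sum_i\int_{K_i}([u]-s_i)\,d\Hn\le\eta\,|Du|(\Omega),\\
|D^s(u-w)|(\Omega\setminus K)&\le|D^su|(\Omega\setminus K)+|D^sw|(\Omega\setminus K)\le|D^cu|(\Omega)+2\eta .
\end{align*}
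Using $g(s_i)\le g([u])$ on $K_i$ and $g(s_i)\le\ell s_i$ elsewhere, we also get
\[
E_w\le(1+\eta)^2\Big(\int_{J_u}g([u])\,d\Hn+\ell\eta\Big).
\]
Insert these three estimates into \eqref{e:upper} and let $\eta\to0$.
\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\section{Further results}\label{s:further}

Lemma~\ref{l:pointwise} also yields the compactness theorem \cite[Theorem~3.3]{CFI16}.

\begin{theorem}
Under the assumptions of Theorem~\ref{t:main}, suppose that $F_{\eps_k}(u_k,v_k)+\|u_k\|_{L^1(\Omega)}$ is bounded. Then $v_k\to1$ in $L^1(\Omega)$, and a subsequence of $(u_k)$ converges a.e.\ to some $u\in GBV(\Omega)\cap L^1(\Omega)$.
\end{theorem}

\begin{proof}
The first claim follows from $\int_\Omega(1-v_k)^2dx\le c\,\eps_k$. Take $G$ from Lemma~\ref{l:pointwise} with $(p,q)=(-M,M)$. The functions $G(u_k,v_k)$ are bounded in $W^{1,1}(\Omega)$ and differ from $\kappa_{-M,M}u_k^M$ by at most $c(1-v_k)$. Hence $(u_k^M)_k$ is precompact in $L^1(\Omega)$, with limit points in $BV(\Omega)$. Since $\Ln(\{|u_k|>M\})\le c/M$, a diagonal subsequence of $(u_k)$ converges in measure, and a further one converges a.e. Its limit $u$ satisfies $u^M\in BV(\Omega)$ for all $M$, and $u\in L^1(\Omega)$ by Fatou's lemma.
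\end{proof}

\end{document}
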